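# The weighted Wulff inequality in convex cones by cutting and gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp weighted anisotropic isoperimetric inequality of Cabré, Ros-Oton and Serra, in its full generality. The perimeter is a supremum over vector fields, and we build an almost optimal field for the inequality by gluing finitely many affine maps between boxes. The proof uses no differential equation, no transport theorem, no inequality of Brunn–Minkowski type and no theory of sets of finite perimeter.

## 1. Introduction

### The theorem

Let $\Sigma\subset\mathbb R^n$ be an open convex cone with vertex at the origin. Let $w$ be continuous on $\overline\Sigma$, positive in $\Sigma$, and positively homogeneous of degree $\alpha\ge0$. If $\alpha>0$, assume that $w^{1/\alpha}$ is concave in $\Sigma$. Write $D=n+\alpha$, and $w(A)=\int_A w\,dx$ for $A\subset\Sigma$.

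Let $H$ be a gauge, that is, a nonnegative, convex, positively $1$-homogeneous function on $\mathbb R^n$. It need not be even, and it may vanish in some directions. Its Wulff shape is
$$W=\{x:\ x\cdot\nu<H(\nu)\text{ for all }\nu\in S^{n-1}\}.$$
Assume that $K:=W\cap\Sigma$ is nonempty. The set $W$ is bounded, open and convex, and $0\in\overline W$.

As in [CRS], the perimeter of a measurable set $E$ is
$$P(E)=P_{w,H}(E;\Sigma)=\sup_\sigma\int_{E\cap\Sigma}\operatorname{div}(w\sigma)\,dx .$$
The supremum is over the *admissible* fields: those measurable $\sigma:\Sigma\to\overline W$ with $\operatorname{div}(w\sigma)\in L^\infty(\Sigma)$ and $w\sigma=0$ on $\partial\Sigma$. If $|E|=\infty$, we keep only the fields for which the integral exists. In [CRS] the condition $\sigma\in\overline W$ is written as $\sup_{H(y)\le1}\sigma\cdot y\le1$. Both forms say that $\sigma\cdot y\le H(y)$ for all $y$.

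Every Lipschitz field with values in $\overline W$ and compact support in $\Sigma$ is admissible. For other fields we use the boundary condition only in its weak form,
$$\int_\Sigma\varphi\operatorname{div}(w\sigma)=-\int_\Sigma w\,\sigma\cdot\nabla\varphi\qquad\text{for all }\varphi\in\operatorname{Lip}_c(\mathbb R^n).\tag{1}$$

**Theorem** ([CRS, Theorem 1.3]). *For every measurable $E\subset\mathbb R^n$ with $0<w(E\cap\Sigma)<\infty$,*
$$P(E)\ \ge\ D\,w(K)^{1/D}\,w(E\cap\Sigma)^{(D-1)/D}.\tag{2}$$
*Moreover $P(W)=D\,w(K)$. Consequently*
$$\frac{P_{w,H}(E;\Sigma)}{w(E\cap\Sigma)^{(D-1)/D}}\ \ge\ \frac{P_{w,H}(W;\Sigma)}{w(W\cap\Sigma)^{(D-1)/D}} .$$

For $w\equiv1$ this contains the Wulff inequality and the inequality of Lions and Pacella [LP].

### Previous proofs

There are three known routes.

1. **The ABP method.** The original proof [CRS] uses existence and boundary regularity for a weighted Neumann problem, and then the area formula. This treats smooth sets compactly contained in $\Sigma$. General sets require two further approximation steps, based on Sard's theorem and on the density and coarea theorems for weighted BV functions from [BBF].

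2. **Brunn–Minkowski inequalities.** The simplest proof I know of is due to Milman and Rotem [MR], who report that Nguyen observed it independently. The Borell–Brascamp–Lieb theorem [Bo, BL] gives
$$w(E+tK)^{1/D}\ge w(E)^{1/D}+t\,w(K)^{1/D}\qquad(E\subset\Sigma),$$
and one differentiates at $t=0$. The deduction is very short, but the difficulty lies in the quoted theorem. Also, the result is a bound on the Minkowski content, which, as [MR] note, is a priori weaker than a bound on the perimeter. To reach (2) one must still compare the two notions on regular sets and approximate general sets in perimeter. For extensions to curved spaces see [BK, Ma].

3. **Optimal transport.** Balogh, Don and Kristály obtain the isotropic inequality in this way [BDK2, Theorem 3.4]; see also [BGK, BDK1, I]. This route uses Brenier's theorem, the almost everywhere Monge–Ampère equation, and an integration by parts inequality for the nonsmooth transport map.

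The classification of all equality cases is not part of the Theorem and is not addressed here. See [CGPRS] for the isotropic case.

### What is new

The new contribution is the proof. When $w(E)<w(K)$, we construct a Lipschitz field $\sigma$ with values in $K$ such that $\operatorname{div}(w\sigma)\ge0$ in $\Sigma$, and $\operatorname{div}(w\sigma)\ge Dw$ on a prescribed compact part of $E$.

Between two small boxes an affine map does this. The key observation is that *such fields can be glued at no cost*. Suppose that source and target are cut by parallel hyperplanes, and that we have a field for each pair of halves. If we interpolate between the two fields across a thin slab, the extra term in the divergence is positive, and it grows as the slab shrinks.

Compared with route 2, a single induction on the number of boxes replaces the proof of the Borell–Brascamp–Lieb theorem, the differentiation, and the passage from Minkowski content to perimeter. The boundary of $E$ never appears. All we use about $E$ is that its measure is approximated by that of its compact subsets. The other tools are the product rule for Lipschitz functions and the tangent inequality for concave functions.

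The order of the cuts is that of the Hadwiger–Ohmann proof of the Brunn–Minkowski inequality [HO]. Testing the perimeter with a map into the optimal shape is Gromov's idea [MS, Appendix I]. The inequalities (3) below appear in [BDK1, Proposition 2.1], as a variant of [CRS, Lemma 5.1]. The favourable sign of a cutoff near $\partial\Sigma$ is also used in [BDK1, BDK2]. I have not found the gluing construction in the literature. None of the cited results is used below.

## 2. Cutting and gluing

The weight is locally Lipschitz in $\Sigma$. At every point $x\in\Sigma$ where it is differentiable, and for every $y\in\Sigma$,
$$y\cdot\nabla w(x)\ge0,\qquad\qquad \frac{y\cdot\nabla w(x)}{w(x)}\ \ge\ \alpha+\log\frac{w(y)}{w(x)} .\tag{3}$$
Indeed, if $\alpha=0$ then $w$ is constant, by continuity at the origin. Let $\alpha>0$. The function $t\mapsto w(x+ty)^{1/\alpha}$ is positive and concave on $[0,\infty)$, hence nondecreasing. This gives the first inequality. The second is the tangent inequality at $x$ for the concave function $\log w$, combined with Euler's identity $x\cdot\nabla w=\alpha w$.

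A *box* is a product of $n$ nonempty bounded open intervals. Given $\kappa>1$, call a box $Q\subset\Sigma$ *small* if $\sup_Q w\le\kappa\inf_Q w$. A box contained in a small box is small.

**Lemma.** *Let each of $A$ and $B$ be a nonempty finite union of disjoint small boxes, and suppose that $w(B)>\kappa^2w(A)$. Then there is a Lipschitz map $\sigma$ from $\mathbb R^n$ into a compact subset of the convex hull $\operatorname{conv}B$ such that*
$$\operatorname{div}(w\sigma)\ \ge\ D\,w\,\mathbf 1_A\qquad\text{a.e. in }\Sigma.\tag{4}$$

*Proof.* We use induction on the total number of boxes in $A$ and $B$.

**One box each.** Since both boxes are small,
$$|A|\sup_Aw\ \le\ \kappa\,w(A)\ <\ \kappa^{-1}w(B)\ \le\ |B|\inf_Bw .$$
Shrink $B$ slightly to a box $Q$ with $\overline Q\subset B$ and $|A|\sup_Aw\le|Q|\inf_Bw$. Let $T$ be the affine map of $\overline A$ onto $\overline Q$ of the form $T_j(x)=t_jx_j+c_j$ with $t_j>0$. Then $\prod_jt_j=|Q|/|A|$. Put $\sigma=T\circ\pi$, where $\pi$ is the nearest point projection onto $\overline A$.

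Each $\sigma_j$ is a nondecreasing function of $x_j$, and $\sigma$ takes values in $\Sigma$. By the first inequality in (3),
$$\operatorname{div}(w\sigma)=w\operatorname{div}\sigma+\sigma\cdot\nabla w\ \ge\ 0\qquad\text{a.e. in }\Sigma .$$
For almost every $x\in A$, the second inequality in (3) and $t\ge1+\log t$ give
$$\frac{\operatorname{div}(w\sigma)}{w}=\sum_{j=1}^n t_j+\frac{\sigma\cdot\nabla w}{w}\ \ge\ n+\alpha+\log\frac{|Q|\,w(\sigma(x))}{|A|\,w(x)}\ \ge\ D .$$

**Cutting.** Now suppose that one of the two sets has at least two boxes. Two disjoint boxes have disjoint projections on some coordinate axis, say the $i$-th, so they lie on opposite sides of a hyperplane perpendicular to that axis. Cut that set by this hyperplane. By the intermediate value theorem, some parallel hyperplane divides the weighted volume of the other set in the same proportion. We obtain sets
$$A^\pm=A\cap\{\pm(x_i-a)>0\},\qquad B^\pm=B\cap\{\pm(x_i-b)>0\}$$
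with
$$\frac{w(A^\pm)}{w(A)}=\frac{w(B^\pm)}{w(B)}\in(0,1).$$
Both pairs $(A^+,B^+)$ and $(A^-,B^-)$ therefore satisfy the hypothesis. Each pair has fewer boxes than $(A,B)$: every box contributes at most one box to it, and one of the two separated boxes contributes none. Let $\sigma^+$ and $\sigma^-$ be the fields given by induction.

**Gluing.** The fields $\sigma^+$ and $\sigma^-$ take values in compact subsets of $\{x_i>b\}$ and $\{x_i<b\}$, respectively. So there is $\varepsilon>0$ such that
$$\sigma_i^+-\sigma_i^-\ge D\varepsilon\qquad\text{on }\mathbb R^n.$$
Let $\theta=\theta(x_i)$ equal $0$ for $x_i\le a$, equal $1$ for $x_i\ge a+\varepsilon$, and be affine in between. Put
$$\sigma=(1-\theta)\,\sigma^-+\theta\,\sigma^+ .$$
This field is Lipschitz, with values in a compact subset of $\operatorname{conv}B$, and
$$\operatorname{div}(w\sigma)=(1-\theta)\operatorname{div}(w\sigma^-)+\theta\operatorname{div}(w\sigma^+)+w\,\theta'\,(\sigma_i^+-\sigma_i^-).$$
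All three terms are nonnegative a.e. in $\Sigma$. Where $x_i<a$, the first is at least $Dw\mathbf 1_A$. Where $x_i>a+\varepsilon$, the second is at least $Dw\mathbf 1_A$. In between, $\theta'=1/\varepsilon$, so the third is at least $Dw$. This proves (4). $\qquad\blacksquare$

## 3. Proof of the Theorem

### The inequality (2)

We may assume that $E\subset\Sigma$. Fix a nonempty compact set $C\subset E$ and a number $\lambda>0$ with $\lambda^Dw(E)<w(K)$. By homogeneity, $w(\lambda^{-1}K)=\lambda^{-D}w(K)>w(E)$. Hence we can choose a compact set $C'\subset\lambda^{-1}K$ and $\kappa>1$ with $w(C')>\kappa^2w(E)$.

Tile $\mathbb R^n$ by a grid of closed cubes of side $\delta$. Let $A$ be the union of the interiors of the cubes that meet $C$, and define $B$ in the same way from $C'$. Then $A\supset C$ and $B\supset C'$ up to null sets, and $w(A)\to w(C)$ as $\delta\to0$, because $C$ is compact. So, for small $\delta$,
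$$B\subset\lambda^{-1}K\qquad\text{and}\qquad w(B)>\kappa^2w(A).$$
For small $\delta$ all these open cubes are also small boxes, since $\log w$ is uniformly continuous near $C\cup C'$.

Let $\sigma$ be given by the Lemma, and put $\tau=\lambda\sigma$. Since $K$ is convex, $\tau$ takes values in $K$. Moreover,
$$\operatorname{div}(w\tau)\ge\lambda D\,w\,\mathbf 1_C\qquad\text{a.e. in }\Sigma.\tag{5}$$

It remains to give the field compact support. Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Sigma)$, with $d\equiv\infty$ if $\Sigma=\mathbb R^n$. For $r>0$ put
$$\eta(x)=\Big(\min\Big\{1,\ \frac{d(x)}r-1,\ 2-r|x|\Big\}\Big)_+ .$$
This function is Lipschitz, has compact support in $\Sigma$, and equals $1$ on $C$ when $r$ is small. Since $\overline W$ is convex and contains $0$, the field $\eta\tau$ is admissible.

For $y\in\Sigma$ and $t>0$ we have $\Sigma+ty\subset\Sigma$, so $d$ is nondecreasing in the direction $y$. Therefore $y\cdot\nabla\eta\ge-r|y|$ wherever $\eta$ is differentiable. Take $y=\tau(x)$, put $R=\sup_{y\in K}|y|$, and use (5):
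$$P(E)\ \ge\ \int_E\eta\operatorname{div}(w\tau)+\int_Ew\,\tau\cdot\nabla\eta\ \ge\ \lambda D\,w(C)-rR\,w(E).$$
Let $r\to0$, then $w(C)\uparrow w(E)$, and finally $\lambda\uparrow(w(K)/w(E))^{1/D}$. This gives (2).

### The perimeter of the Wulff shape

By (2), $P(W)\ge D\,w(K)$. When the perimeter is written as a surface integral, equality is just the divergence theorem for the field $w(x)x$. For completeness, we check the reverse inequality directly from the definition.

Let $V$ be the open $\varepsilon$-neighbourhood of $W$, and let $N(x)=\inf\{s>0:x\in sV\}$. The function $N$ is Lipschitz and sublinear, so $y\cdot\nabla N\le N(y)\le1$ for all $y\in\overline W$, wherever $\nabla N$ exists. Let $\sigma$ be admissible and $0<t<1$. Applying (1) to $\varphi=\min\{1,(1-N)_+/t\}$ gives
$$\int_\Sigma\varphi\operatorname{div}(w\sigma)=\frac1t\int_{\Sigma\cap\{1-t<N<1\}}w\,\sigma\cdot\nabla N\ \le\ \frac{1-(1-t)^D}{t}\,w(V\cap\Sigma).$$
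Let $t\to0$ and then $\varepsilon\to0$. Since $\partial W$ is a null set, dominated convergence gives $\int_K\operatorname{div}(w\sigma)\le D\,w(K)$. Hence $P(W)=D\,w(K)$. $\qquad\blacksquare$

**Remark.** The proof of (2) uses only the fields $\eta\tau$, which are Lipschitz and compactly supported in $\Sigma$. Mollifying them shows that (2) also holds if the perimeter is defined using only fields in $C_c^\infty(\Sigma;\overline W)$. If $E$ is a Lipschitz domain, the divergence theorem gives
$$\int_{E\cap\Sigma}\operatorname{div}(w\eta\tau)\le\int_{\partial E\cap\Sigma}H(\nu)\,w\,dS,$$
so the classical form of the inequality follows directly as well.
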